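\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
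\DeclareMathOperator{\ri}{ri}
\renewcommand\qedsymbol{$\blacksquare$}

\title[Tilings of reflexive spaces by translates]{Tilings of reflexive spaces by translates\\ and Minkowski's conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex body that tiles $\R^n$ by translations is centrally symmetric and has centrally symmetric facets. We prove that no bounded convex body with these two properties tiles a separable infinite-dimensional reflexive Banach space by translations. In particular, no renorming of $\ell_2$ admits a facet-to-facet tiling by balls of radius $1$. For this class of bodies, this answers the original, separable, question of Fonf and Lindenstrauss in the negative. More precisely, the density $\Gamma$ of a reflexive space with such a tiling has uncountable cofinality and satisfies $\Gamma^\omega=\max\{\Gamma,\mathfrak c\}$. Under the continuum hypothesis, the possible densities are therefore exactly those for which De Bernardi, Russo, and Somaglia constructed a lattice tiling of $\ell_2(\Gamma)$. We also show that, in every tiling of an Asplund space by balls of radius $1$, the flat contacts between two tiles are dense in the boundary of each tile.
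\end{abstract}
\maketitle

\section{Introduction}
A family of convex bodies tiles a Banach space if it covers the space and no two of its members share an interior point. In finite dimensions, the bodies whose translates form a tiling are described by the work of Minkowski \cite{Minkowski}, Venkov \cite{Venkov}, and McMullen \cite{McMullen}. Each of them is a polytope, admits a facet-to-facet lattice tiling, and satisfies \emph{Minkowski's conditions}:
\begin{center}
\emph{the body is centrally symmetric, and so is each of its facets.}
\end{center}
These conditions make sense in every Banach space, a facet being a face with non-empty interior in a closed hyperplane. (Definitions are given in Section~\ref{sec: prelim}.) They do not presuppose that the body has any facet at all.

In infinite-dimensional reflexive spaces, tilings are hard to find. By Corson's theorem \cite{Corson}, a tiling of such a space by bounded convex bodies is never locally finite; indeed, local finiteness forces the space to be isomorphically polyhedral, \cite{DDRS, Fonf}. Nevertheless, Preiss \cite{Preiss} tiled $\ell_2$ by convex bodies of comparable inner and outer radii. His tiles have infinitely many different shapes, and the following problem asks whether one shape can suffice.

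\begin{problem}[Fonf and Lindenstrauss, \cite{FL}]\label{probl: FL}
Can a separable infinite-dimensional reflexive Banach space be tiled by translates of one bounded convex body?
\end{problem}

If separability is dropped, the answer is positive. Building on Klee's construction in \cite{Klee}, De Bernardi, Russo, and Somaglia \cite[Theorem A]{DRS} produced a lattice tiling of $\ell_2(\Gamma)$ by a symmetric bounded convex body whenever $\Gamma^\omega=\Gamma$. They asked again about $\ell_2$ in \cite[Problem 6.1]{DRS}, first of all for symmetric bodies.

Several obstructions are known in the separable case. The tiles cannot be rotund \cite{KMZ} or smooth \cite{KT}; see \cite{DV} for related results without separability. They cannot be the Voronoi cells of a net in $\ell_2$ with respect to the Hilbert norm, \cite[Proposition 2.1]{FL}. Recently, De Bernardi, Russo, Sezgek, and Somaglia \cite{DRSS} excluded tilings by balls of $\ell_1(\kappa)$ for infinite $\kappa<\mathfrak c$, by means of a finite-dimensional subspace that cuts balls in balls. Each of these results depends on a special feature of the norm or on how the tiles are produced. Our main theorem only assumes properties that all finite-dimensional translative tiles have, and that the tile of \cite{DRS} has as well.

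\begin{mainth}\label{mth: main}
Let $\X$ be an infinite-dimensional reflexive Banach space that is tiled by translates of a bounded convex body satisfying Minkowski's conditions. Then $\X$ is not separable. More precisely, its density $\Gamma$ has uncountable cofinality and $\Gamma^\omega=\max\{\Gamma,\mathfrak c\}$.

In particular, these conclusions hold if $\X$ has a facet-to-facet tiling by translates of a symmetric bounded convex body.
\end{mainth}

The translation vectors need not form a group, and in the first part the tiles may meet in an arbitrary way. The theorem does not settle Problem~\ref{probl: FL} for bodies that violate Minkowski's conditions. We do not know whether such a body can tile any reflexive space; see Section~\ref{sec: problems}.

Theorem~\ref{mth: main} also shows that the cardinal assumption in \cite{DRS} is not a by-product of the transfinite induction used there.

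\begin{mainth}\label{mth: cardinals}
For a cardinal $\Gamma\geq\mathfrak c$, the following are equivalent:
\begin{enumerate}
\item $\Gamma^\omega=\Gamma$;
\item $\ell_2(\Gamma)$ has a facet-to-facet lattice tiling by a symmetric bounded convex body;
\item some infinite-dimensional reflexive space of density $\Gamma$ is tiled by translates of a bounded convex body satisfying Minkowski's conditions.
\end{enumerate}
Under the continuum hypothesis, the equivalence holds for all infinite cardinals.
\end{mainth}

For Minkowski's conditions to be of any use, facets have to exist. They are provided by our third result, which needs no assumption on the density or on the facets. It shows that the flatness found in \cite[Theorem 3.9]{DRS} for one particular tile is unavoidable.

\begin{mainth}\label{mth: facets}
Let an Asplund space be tiled by balls of radius $1$, and let $T$ be a tile. Then there is a dense set of points of $\partial T$ near which $T$ and one other tile coincide with two complementary closed half-spaces. In particular, the union of the facets of the unit ball is dense in the unit sphere.
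\end{mainth}

Let us describe the proof of Theorem~\ref{mth: main}. A tile in a reflexive space has small weakly open subsets. If there are few tiles, we find a place where one tile is short in certain weakly null directions, while all its neighbours are long in the same directions. This step is a variant of the Baire category arguments that are customary for countable tilings, \cite{DRSS, KT}. We then look at a neighbour that rests on a facet of the short tile. Using weak limits of centres, we show that the facet of this neighbour overhangs. The tiles below the overhang reproduce the initial situation inside a hyperplane. Hence the argument can be repeated forever, and the centres of the successive facets give a copy of $c_0$.

Section~\ref{sec: prelim} fixes the notation, and Section~\ref{sec: facets} contains the proof of Theorem~\ref{mth: facets}. The short tile with long neighbours is found in Section~\ref{sec: critical}. In Section~\ref{sec: descent} we pass to a hyperplane and prove Theorems~\ref{mth: main} and~\ref{mth: cardinals}. Section~\ref{sec: problems} lists what remains open.

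\section{Preliminaries}\label{sec: prelim}
All spaces are real and all subspaces are closed. We write $B_\X$ and $S_\X$ for the closed unit ball and the unit sphere of $\X$, and $B(x,r)=x+rB_\X$. A \emph{convex body} is a closed convex set with non-empty interior. A set $C$ is \emph{(centrally) symmetric}, with \emph{centre} $o$, if $C=2o-C$. A \emph{facet} of a convex body is its intersection $F$ with a closed supporting hyperplane, provided that $F$ has non-empty interior $\ri F$ in that hyperplane. (Facets are called \emph{true faces} in \cite{DDRS}.) A tiling is \emph{facet-to-facet} if the intersection of two tiles is a facet of both whenever it has non-empty interior in a hyperplane.

After a translation and a renorming, a symmetric bounded convex body becomes $B_\X$. Our tiles will thus be the balls
\[ T_d\coloneqq d+B_\X \qquad (d\in\D). \]
Their interiors are disjoint exactly when $\D$ is \emph{$2$-separated}, that is, $\|a-b\|\geq2$ for distinct $a,b\in\D$. For such $a,b$ we fix $f_{ab}=-f_{ba}\in S_{\X^*}$ with $f_{ab}(b-a)=\|b-a\|$. Two immediate properties will be used repeatedly:
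\begin{gather}
f_{ab}(y-a)\geq1 \quad\text{for all } y\in T_b; \label{eq: sep}\\
\|f_{ab}-g\|\leq\tfrac1{10} \quad\Longrightarrow\quad g(b-a)\geq\tfrac95 \qquad (g\in\X^*). \label{eq: jump}
\end{gather}

\begin{fact}\label{fact: flat}
Let $g\in S_{\X^*}$, $F=B_\X\cap\{g=1\}$, and $u+rB_{\ker g}\subseteq F$, where $0<r\leq1$. Then $\|f-g\|\leq\frac3r\,(1-f(u))$ for every $f\in S_{\X^*}$.
\end{fact}
\begin{proof}
The norm of $f$ on $\ker g$ is at most $(1-f(u))/r$. Each $x\in B_\X$ equals $g(x)u+k$ with $k\in 2B_{\ker g}$, and $f(x)-g(x)=g(x)(f(u)-1)+f(k)$.
\end{proof}

A point $v$ of a set $L$ is a \emph{point of continuity} of $L$ if the identity map of $L$ is weak-to-norm continuous at $v$. We rely on the following classical results, for which we refer to \cite{FHHMZ, HMVZ}.
\begin{itemize}
\item Reflexive spaces are Asplund. The norm of an Asplund space is Fr\'echet differentiable on a dense subset of the sphere. If $g$ is the derivative at such a point $x$, then $f_n\to g$ whenever $f_n\in S_{\X^*}$ and $f_n(x)\to1$ (\v Smulyan's lemma).
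\item Every non-empty bounded closed convex subset of a reflexive space has a strongly exposed point, hence a point of continuity.
\item Every reflexive space $\Y$ has an M-basis: a biorthogonal system whose vectors are linearly dense in $\Y$ and whose functionals separate points. By reflexivity, the functionals are linearly dense in $\Y^*$.
\end{itemize}
We also need two elementary remarks on convex sets.

\begin{fact}\label{fact: convex}
Let $\Y$ be a Banach space.
\begin{enumerate}
\item If $0$ is a point of continuity of $L\subseteq\Y$, $w\in\Y$, and $\rho>0$, there are $\theta\in(0,1)$ and a finite-codimensional subspace $\Y_1$ of $\Y$ with $L\cap(\theta w+\Y_1)\subseteq\rho B_\Y$.
\item Let $A$ be a continuous affine map from $\Y$ into a normed affine space, and let $C$ be a convex set with $A(\Y)\cap\inte C\neq\emptyset$. Then $A$ maps $\inte A^{-1}(C)$ into $\inte C$.
\end{enumerate}
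\end{fact}
\begin{proof}
(1) Take $f_1,\dots,f_n\in\Y^*$ such that $L\cap\{\max_k|f_k|<1\}\subseteq\rho B_\Y$. Let $\Y_1=\bigcap_k\ker f_k$ and take $\theta$ small. (2) Let $Aw\in\inte C$. An interior point of $A^{-1}(C)$ is a convex combination, with positive weights, of $w$ and a point of $A^{-1}(C)$.
\end{proof}

\section{Tiles meet along facets}\label{sec: facets}
In this section we prove Theorem~\ref{mth: facets}, in the local form that is needed later. Let $\D$ be a $2$-separated subset of $\X$.

\begin{definition}
Let $a,c\in\D$ be distinct. A point $p\in T_a\cap T_c$ is a \emph{contact point} of $T_a$ and $T_c$ if $T_a\cup T_c$ is a neighbourhood of $p$.
\end{definition}

No third tile contains such a point. Moreover, $g\coloneqq f_{ac}$ satisfies $g(c-a)=2$, and the hyperplane $\{g=g(a)+1\}$ separates $T_a$ from $T_c$. Hence, near $p$, these tiles coincide with the two half-spaces it bounds. So $F\coloneqq B_\X\cap\{g=1\}$ is a facet and
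\begin{equation}\label{eq: contact}
p\in\ri(a+F)\cap\ri(c-F).
\end{equation}
We call $\pm F$ the \emph{facets of the contact point}.

The next proof uses the point reflection that exchanges two tiles, a device that is classical in finite dimensions.

\begin{proposition}\label{prop: contacts}
Let $\X$ be an Asplund space and $V\subseteq\D+B_\X$ be open. For each $a\in\D$, the contact points of $T_a$ with other tiles are dense in $V\cap\partial T_a$.
\end{proposition}
\begin{proof}
We may assume that $a=0$. It suffices to approximate a point $x\in V\cap S_\X$ at which the norm has a Fr\'echet derivative $g$. Let $\delta\in(0,1)$ be so small that $B(x,2\delta)\subseteq V$ and
\[ f\in S_{\X^*},\ f(x)\geq1-2\delta \quad\Longrightarrow\quad \|f-g\|\leq\tfrac1{10}. \]
Put $t=\delta/4$. Pick $y\notin B_\X$ with $\|y-x\|<t\delta$ and $c\in\D$ with $y\in T_c$. Then $c\neq0$ and $\|c\|<3$. Consider
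\[ u\coloneqq(1-t)x+t(c-y)\in T_0, \qquad u'\coloneqq(1-t)y+t(c-x)\in T_c. \]
We have $u'-u=y-x$ and $\|u-x\|\leq2t$. Thus $B(u',t\delta)\subseteq B(x,2\delta)$.

Suppose that some $\xi\in B(u',t\delta)$ belongs to a tile $T_b$ with $b\notin\{0,c\}$. By \eqref{eq: sep}, $f_{0b}(x)\geq1-2\delta$, so $g(b)\geq9/5$ by \eqref{eq: jump}. Since $c-u'=(1-t)(c-y)+tx$, \eqref{eq: sep} also gives
\[ 1\leq f_{bc}(c-\xi)\leq(1-t)+tf_{bc}(x)+t\delta. \]
Hence $f_{bc}(x)\geq1-\delta$, and $g(c-b)\geq9/5$. Adding up, $g(c)>3$, which is impossible.

Therefore $B(u',t\delta)\subseteq T_0\cup T_c$. The segment $[u,u']$ lies in the interior of this ball and, being connected, it meets $T_0\cap T_c$. This gives a contact point in $B(x,2\delta)$.
\end{proof}

Theorem~\ref{mth: facets} is the case $V=\X$. The following consequence reduces the second part of Theorem~\ref{mth: main} to the first one.

\begin{corollary}\label{cor: ftf}
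If an Asplund space $\X$ has a facet-to-facet tiling by translates of $B_\X$, then $B_\X$ satisfies Minkowski's conditions.
\end{corollary}
\begin{proof}
We may assume that $B_\X$ is a tile. If $F$ is a facet, then $\ri F$ is open in $S_\X$, so it contains a contact point of $T_0$ and some $T_c$. By \eqref{eq: contact} and the assumption, $F=T_0\cap T_c=c-F$.
\end{proof}

\section{A short tile with long neighbours}\label{sec: critical}
This section is the only place where the density of the space plays a role. We begin by making precise the directions along which all tiles but one are long.

\begin{definition}
Let $\D\subseteq\X$ be $2$-separated, $0\in\D$, and let $V\subseteq\X$ be open. A net $(h_i)$ in $\X$ is \emph{free on $V$} if:
\begin{enumerate}[label=(F\arabic*)]
\item for every $f\in\X^*$, eventually $f(h_i)=0$;
\item for every $b\in\D\setminus\{0\}$ and $y\in V\cap\inte T_b$, eventually $y+4h_i\in T_b$.
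\end{enumerate}
\end{definition}

A free net is weakly null, and its subnets are free. By convexity and approximation with interior points, it satisfies
\begin{equation}\label{eq: long}
\limsup_i\|y-b+h_i\|\leq1 \qquad\text{for all } b\in\D\setminus\{0\} \text{ and } y\in V\cap T_b.
\end{equation}

\begin{definition}\label{def: critical}
Let $x\in\X$, $\e\in(0,1]$, and $V\coloneqq\inte B(x,\e)$. Let $M$ be a closed convex subset of a subspace $\Y$ of $\X$. We call $(\D,x,\e,\Y,M)$ a \emph{critical configuration} in $\X$ if:
\begin{enumerate}[label=(C\arabic*)]
\item $\D$ is $2$-separated, $0\in\D$, and $V\subseteq\D+B_\X$;
\item $0$ is a point of continuity of $L\coloneqq\{v\in M\colon x+v\in B_\X\}$, and $x+w\in\inte B_\X$ for some $w\in\inte_\Y M$;
\item for each $v\in\inte_\Y M$ with $\|v\|<\e$ there is a net $(h_i)$, free on $V$, such that $\|h_i\|=\e$ and $v+h_i\in M$ for all $i$.
\end{enumerate}
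\end{definition}

Thus, within the directions allowed by $M$, the tile $T_0$ is short at $x$, while the other tiles are simultaneously long. In the next statement, $\Gamma^\N$ is the product of countably many discrete spaces of cardinality $\Gamma$.

\begin{proposition}\label{prop: critical}
Let $\{T_d\}_{d\in\D}$ be a tiling of an infinite-dimensional reflexive space $\X$ of density $\Gamma$. Suppose that no translate $\D-a$ $(a\in\D)$ is part of a critical configuration. Then $\Gamma^\N$ is the union of at most $\Gamma$ compact sets.
\end{proposition}

\begin{proof}
Consider an infinite-dimensional subspace $\Y$ of density $\Gamma$ and a non-empty finite list of triples $(a_k,x_k,\lambda_k)\in\D\times\X\times(0,\infty)$. Suppose that some $w\in\Y$ satisfies $x_k+\lambda_kw\in\inte T_{a_k}$ for all $k$, and put
\[ L\coloneqq\{v\in\Y\colon x_k+\lambda_kv\in T_{a_k}\text{ for all }k\}. \]
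We call these data a \emph{trap}, with \emph{points} $x_k$, if $0$ is a point of continuity of $L$. In any case $L$ is non-empty, bounded, closed, and convex, so it has a point of continuity $v$. Replacing each $x_k$ with $x_k+\lambda_kv$ then yields a trap. In particular, traps exist.

\begin{claim}\label{claim: replace}
Given a trap and $\eta>0$, there is a trap all of whose points belong to $\bigcup_k\big(\inte B(x_k,\eta)\setminus T_{a_k}\big)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: replace}]\renewcommand\qedsymbol{$\square$}
We show how to replace one triple, say the $j$-th, with finitely many triples whose points lie outside $T_{a_j}$ and arbitrarily close to $x_j$. The other triples keep their tiles, and their points move arbitrarily little. Since the sets in the claim are open, it is then enough to do this for each of the original triples in turn.

After translating $\X$ and dividing all $\lambda_k$ by $\lambda_j$, we have $a_j=0$ and $\lambda_j=1$. Let
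\[ M\coloneqq\{v\in\Y\colon x_k+\lambda_kv\in T_{a_k}\text{ for all }k\neq j\}, \]
and fix $\e\in(0,1]$. Then $(\D,x_j,\e,\Y,M)$ satisfies (C1) and (C2). So (C3) fails for some $v\in\inte_\Y M$ with $\|v\|<\e$.

If each finite set of the requirements in (F1) and (F2) were met by a vector of norm $\e$ in $M-v$, these vectors would form a free net indexed by the finite sets. Hence there are a finite-codimensional subspace $\Y'$ of $\Y$ and finitely many $b_l\in\D\setminus\{0\}$ and $y_l\in B(x_j,\e)\cap\inte T_{b_l}$ such that
\[ L'\coloneqq\{h\in\Y'\colon v+h\in M \text{ and } y_l+4h\in T_{b_l}\text{ for all }l\} \]
has no element of norm $\e$. As $L'$ is convex and contains $0$, we get $L'\subseteq\e B_\X$. By shrinking $\Y'$, we may also assume that each $f_{0b_l}$ vanishes on $\Y'$.

Let $h$ be a point of continuity of $L'$. By Fact~\ref{fact: convex}(2), $x_k+\lambda_kv\in\inte T_{a_k}$ for $k\neq j$. So the subspace $\Y'$ and the triples
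\[ \big(a_k,\,x_k+\lambda_k(v+h),\,\lambda_k\big)\quad(k\neq j), \qquad (b_l,\,y_l+4h,\,4) \]
form a trap; the list is non-empty because $L'$ is bounded. For $k\neq j$, the point $x_k$ has moved by at most $2\lambda_k\e$. The new points lie in $B(x_j,5\e)$, and they are outside $T_0$ because $f_{0b_l}(y_l+4h)=f_{0b_l}(y_l)>1$.
\end{proof}

\begin{claim}\label{claim: branch}
If an open set $U$ contains the points of a trap, there are open sets $U_\alpha\subseteq U$ $(\alpha<\Gamma)$, each containing the points of a trap, such that every tile meets $U_\alpha$ for only finitely many $\alpha$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: branch}]\renewcommand\qedsymbol{$\square$}
Take $\rho>0$ with $B(x_k,\lambda_k\rho)\subseteq U$ for all $k$. By Fact~\ref{fact: convex}(1), there are $v=\theta w$ and a finite-codimensional $\Y_1\subseteq\Y$ with $L\cap(v+\Y_1)\subseteq\rho B_\X$. The points $y_k\coloneqq x_k+\lambda_kv$ satisfy $\|y_k-a_k\|\leq1-2\eta$ for some $\eta>0$.

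Split an M-basis of $\Y_1$ into $\Gamma$ parts of cardinality $\Gamma$, and let $\mathcal Z_\alpha$ $(\alpha<\Gamma)$ be their closed spans. Let $h_\alpha$ be a point of continuity of $(L-v)\cap\mathcal Z_\alpha$. For each $\alpha$, the points $y_k+\lambda_kh_\alpha$ lie in $U$ and are the points of a trap. By Claim~\ref{claim: replace}, the open set
\[ U_\alpha\coloneqq U\cap\bigcup_k\big(\inte B(y_k+\lambda_kh_\alpha,\eta)\setminus T_{a_k}\big) \]
contains the points of a trap too.

The vectors $h_\alpha$ are uniformly bounded, and each functional of the M-basis vanishes on all but at most one of them. Hence $(f(h_\alpha))_{\alpha<\Gamma}\in c_0(\Gamma)$ for all $f\in\X^*$. If $T_b$ meets $U_\alpha$, then \eqref{eq: sep} yields $\lambda_kf_{a_kb}(h_\alpha)\geq\eta$ for some $k$ with $a_k\neq b$. For a fixed $b$, this happens for finitely many $\alpha$ only.
\end{proof}

We now apply Claim~\ref{claim: branch} repeatedly, each time shrinking the open sets around the finitely many points of their traps. This produces non-empty open sets $U_s$, indexed by the finite sequences $s$ in $\Gamma$, with three properties:
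\begin{itemize}
\item $\overline{U_{s^\frown\alpha}}\subseteq U_s$ for all $\alpha<\Gamma$;
\item $U_s$ is covered by finitely many balls of radius $2^{-|s|}$;
\item for each $s$, every tile meets $U_{s^\frown\alpha}$ for only finitely many $\alpha$.
\end{itemize}
Let $\sigma\in\Gamma^\N$. A sequence with $n$-th term in $U_{\sigma|n}$ is totally bounded, and its cluster points lie in $\bigcap_nU_{\sigma|n}$. So some tile meets every $U_{\sigma|n}$. For a fixed tile, the sequences $\sigma$ with this property are the branches of a finitely branching tree, hence they form a compact set. Finally, $|\D|\leq\Gamma$ since $\D$ is $2$-separated.
\end{proof}

\section{Passing to a facet}\label{sec: descent}
We say that a critical configuration is \emph{symmetric} if the facets of every contact point in $V$ are centrally symmetric. The core of the paper is that such a configuration gives rise to another one in a hyperplane.

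\begin{proposition}\label{prop: descent}
Let $(\D,x,\e,\Y,M)$ be a symmetric critical configuration in a reflexive space $\X$. Then there are $g\in S_{\X^*}$ and $c\in\D$ such that:
\begin{enumerate}
\item $F\coloneqq B_\X\cap\{g=1\}$ is a facet with a centre $o$, and $c/2\in\ri F$;
\item the space $\X'\coloneqq\ker g$, with unit ball $F-o$, has a symmetric critical configuration whose set of centres is $\D'\coloneqq\D\cap\X'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ and $L$ be as in Definition~\ref{def: critical}, and put $\rho=\e/100$.
\smallskip

\noindent\textbf{Step 1: choice of the facet.}
By (C2) and Fact~\ref{fact: convex}(1), there are $v_0\in\inte_\Y M$ and a finite-codimensional subspace $\Y_1$ of $\Y$ such that
\[ q\coloneqq x+v_0\in\inte B_\X \qquad\text{and}\qquad L\cap(v_0+\Y_1)\subseteq\rho B_\X. \]
In particular, $\|v_0\|\leq\rho$. By (C3), (F1), and convexity, some $h\in\Y_1$ of norm $3\rho$ satisfies $v_0+h\in M$. As $v_0+h\notin L$, we have $q+h\notin B_\X$. Thus $\dist(q,S_\X)\leq3\rho$.

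Proposition~\ref{prop: contacts} gives a contact point $p$ of $T_0$ and some $T_c$ with $\|p-q\|<2\dist(q,S_\X)$; in particular, $\|p-x\|\leq7\rho$. We have $q=\frac13p+\frac23q'$, where $q'\coloneqq q-\frac12(p-q)\in B_\X$. Consequently,
\begin{equation}\label{eq: short}
v\in\Y_1,\quad v_0+v\in M,\quad p+v\in B_\X \quad\Longrightarrow\quad \|v\|\leq6\rho,
\end{equation}
because for such $v$ we have $v_0+v/3\in L\cap(v_0+\Y_1)$.

Let $g=f_{0c}$ and $F=B_\X\cap\{g=1\}$. The facet of $T_c$ in the same hyperplane is
\[ F^+\coloneqq c-F=T_c\cap\{g=1\}. \]
Choose $r\in(0,\rho]$ with $B(p,r)\subseteq T_0\cup T_c$. Then $p+rB_{\ker g}\subseteq F\cap F^+$, hence also $c-p+rB_{\ker g}\subseteq F$. In particular $c/2\in\ri F$. Since $p\in V$, the facet $F$ has a centre $o$, and (1) is proved.

Note that $\ri F^+$ is open in $\partial T_c$. If $w\in\ri F^+$ is a contact point of $T_a$ and $T_c$, then $f_{ac}=g$ by Fact~\ref{fact: flat}, and therefore
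\begin{equation}\label{eq: below}
g(a)=0 \qquad\text{and}\qquad w-a\in\ri F.
\end{equation}

Put $\delta=r/90$, $t=\delta/10$, and $y=(1+\delta)p\in\inte T_c$. Define $\Y'=\Y_1\cap\ker g$ and
\[ N\coloneqq\{v\in\Y'\colon v_0+v\in M,\ \ y+4v\in T_c,\ \ p+2v\in F^+\}. \]
This is a closed convex set with $0\in\inte_{\Y'}N$. In Steps 2 and 3 we fix $v\in\inte_{\Y'}N$ with $\|v\|\leq7\rho$, and we write $w_0=p+2v$. By Fact~\ref{fact: convex}(2),
\begin{equation}\label{eq: interior}
v_0+v\in\inte_\Y M, \qquad y+4v\in V\cap\inte T_c, \qquad w_0\in\ri F^+.
\end{equation}
Further, $B(w_0,\delta)\subseteq V$.
\smallskip

\noindent\textbf{Step 2: the tiles near $w_0$.}
We first check that
\begin{equation}\label{eq: level}
b\in\D\setminus\{c\},\quad T_b\cap B(w_0,\delta)\neq\emptyset \quad\Longrightarrow\quad g(b)\leq\tfrac15.
\end{equation}
Indeed, $c-w_0=\frac12(c-p)+\frac12(c-y-4v)+\frac\delta2p$, so \eqref{eq: sep} gives
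\[ 1-\delta\leq f_{bc}(c-w_0)\leq\tfrac12f_{bc}(c-p)+\tfrac12+\tfrac\delta2. \]
Thus $f_{bc}(c-p)\geq1-3\delta$, and $\|f_{bc}-g\|\leq9\delta/r=1/10$ by Fact~\ref{fact: flat}. Now \eqref{eq: level} follows from \eqref{eq: jump} and $g(c)=2$.

The next claim says that no tile fits between $T_c$ and the flat top of a lower tile.

\begin{claim}\label{claim: roof}
For each $u\in\ri F$ and $\theta\in(0,1)$ there is $\kappa>0$ with the following property. Suppose that $a\in\D$, $g(a)\geq0$, $\xi\in B(w_0,\delta/2)$, and
\[ \dist\big(\xi-a,\ \theta u+(1-\theta)B_\X\big)\leq\kappa. \]
Then $\xi+sp\in T_c$ for every $s\in(0,\kappa]$ with $g(\xi-a)+s>1$. In particular, $\xi\in T_c$ if $g(\xi-a)=1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: roof}]\renewcommand\qedsymbol{$\square$}
If $\kappa\leq\delta/2$, the point $\xi+sp$ lies in $B(w_0,\delta)$, hence in some tile $T_b$. As $g(\xi+sp-a)>1$, we have $b\neq a$. By \eqref{eq: sep},
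\[ 1\leq f_{ab}(\xi+sp-a)\leq\theta f_{ab}(u)+(1-\theta)+2\kappa, \]
that is, $f_{ab}(u)\geq1-2\kappa/\theta$. If $\kappa$ is small in terms of $u$ and $\theta$, Fact~\ref{fact: flat} and \eqref{eq: jump} give $g(b)\geq9/5$. So $b=c$, by \eqref{eq: level}.
\end{proof}

\noindent\textbf{Step 3: the facet $F^+$ is long.}
Condition (F2) concerns only interior points of the tiles, so by itself it gives no information on the extent of a facet. We now obtain this information for $F^+$.

\begin{claim}\label{claim: overhang}
There is a net $(h_i)$, free on $V$, with $\|h_i\|=\e$ and $v+\frac t8h_i\in N$ for all $i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: overhang}]\renewcommand\qedsymbol{$\square$}
Take the net given by (C3) for the point $v_0+v$. By (F1), (F2), and \eqref{eq: interior}, we may assume that $h_i\in\Y'$ and $y+4v+4h_i\in T_c$ for all $i$. It remains to find a subnet along which $w_0+\frac t4h_i\in F^+$.

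By Proposition~\ref{prop: contacts}, there is a contact point $w\in\ri F^+$ of $T_c$ and some $T_a$ such that $\|w-w_0\|\leq t$ and $2w_0-w\in F^+$. It satisfies \eqref{eq: below}. It is enough to prove that, along a subnet,
\begin{equation}\label{eq: goal}
w+\tfrac t2h_i\in T_c.
\end{equation}
Indeed, this point then belongs to $F^+$, and so does its average with $2w_0-w$.

Put $w_i=w+th_i\in V$ and choose $d_i\in\D$ with $w_i\in T_{d_i}$. Then $\|d_i-a\|\leq3$, and $g(d_i)\geq0$ because $g(w_i)=1$. After passing to a subnet, we are in one of three cases.
\smallskip

\emph{Case 1: $d_i=c$ for all $i$.} Then \eqref{eq: goal} follows by convexity.
\smallskip

\emph{Case 2: $d_i=0$ for all $i$.} Then the weak limit $w$ of $(w_i)$ lies in $T_0$, so $a=0$. Claim~\ref{claim: roof}, with $u=w$, $\theta=\frac12$, and $\xi=\frac12w+\frac12w_i$, gives \eqref{eq: goal}.
\smallskip

\emph{Case 3: $d_i\notin\{0,c\}$ for all $i$, and $d_i\to z$ weakly.} By \eqref{eq: sep}, the functionals $f_i\coloneqq f_{d_ic}$ satisfy
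\[ 1\leq f_i(c-w_i)\leq(1-t)f_i(c-w)+t\|w-c+h_i\|. \]
So $f_i(c-w)\to1$, by \eqref{eq: long}. As $c-w\in\ri F$, Fact~\ref{fact: flat} yields $\|f_i-g\|\to0$. Since $f_i(c-d_i)\geq2=g(c)$ and $g(d_i)\geq0$, we infer that
\[ g(d_i)\to0 \qquad\text{and}\qquad g(z)=0. \]

We show that $T_c$ extends from $w$ in the direction $z-a$. The points
\[ \xi_i\coloneqq w+t(d_i-a)+t(1-t)h_i \]
satisfy $\|\xi_i-w_0\|\leq5t=\delta/2$ and
\[ \xi_i-d_i=t(w-a)+(1-t)(w_i-d_i), \qquad g(\xi_i-d_i)\to1. \]
Apply Claim~\ref{claim: roof} with $u=w-a$, $\theta=t$, and the centre $d_i$. For each small $s>0$, we get that eventually $\xi_i+sp\in T_c$. Taking the weak limit and letting $s\to0$, we obtain
\begin{equation}\label{eq: forward}
w+t(z-a)\in T_c.
\end{equation}

For the opposite direction, we use that the tiles $T_{d_i}$ are long. The set
\[ E\coloneqq\Big\{u\in\X\colon\limsup_j\|u+h_j\|\leq1\Big\} \]
is closed and convex, hence weakly closed. By \eqref{eq: long}, it contains $w_i-d_i$ for each $i$. Therefore $w-z\in E$. The points $\zeta_j\coloneqq w-t(z-a)+th_j$ satisfy $\|\zeta_j-w_0\|\leq\delta/2$ and
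\[ \zeta_j-a=(1-t)(w-a)+t(w-z+h_j), \qquad g(\zeta_j-a)=1. \]
By Claim~\ref{claim: roof}, with $u=w-a$, $\theta=1-t$, and the centre $a$, eventually $\zeta_j\in T_c$. Averaging with \eqref{eq: forward} gives \eqref{eq: goal}.
\end{proof}

\noindent\textbf{Step 4: the tiling below $F^+$.}
The set $L'\coloneqq\{v\in N\colon p+v\in F\}$ is closed and convex, it contains $0$, and it is contained in $6\rho B_\X$ by \eqref{eq: short}. Let $v_1$ be a point of continuity of $L'$. As $p+v_1$ is the average of $p$ and $p+2v_1\in F^+$,
\[ W\coloneqq\{u\in\X\colon g(u)=1,\ \|u-p-v_1\|<r/2\}\subseteq V\cap\ri F^+. \]

Here the symmetry of $F$ enters. Since $F-2o=-F$, we have
\begin{equation}\label{eq: prism}
F-so\subseteq B_\X\quad(0\leq s\leq2), \qquad \ri F-so\subseteq\inte B_\X\quad(0<s<2).
\end{equation}
The points $u-so$, with $u\in W$ and $0<s<\rho$, form an open subset of $V$. For these points and every $b\in\D$,
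\begin{equation}\label{eq: cylinder}
u-so\in T_b \quad\Longleftrightarrow\quad b\in\D' \text{ and } u\in b+F.
\end{equation}
The implication from right to left is \eqref{eq: prism}. Conversely, let $u-so\in T_b$. Contact points are dense in $W$, so $u-so$ is a limit of points $u'-s'o\in\inte T_b$, where $u'\in W$ is a contact point and $0<s'<\rho$. By \eqref{eq: below}, $u'\in a+F$ for some $a\in\D'$. Then $u'-s'o\in T_a\cap\inte T_b$, which forces $a=b$. Hence $b\in\D'$ and, in the limit, $u\in b+F$.

In particular, the sets $b+F$ $(b\in\D')$ cover $W$.
\smallskip

\noindent\textbf{Step 5: the new configuration.}
Let $\|\cdot\|'$ be the equivalent norm on $\X'$ with unit ball $B'\coloneqq F-o$. By \eqref{eq: prism}, $\|\cdot\|'\geq\|\cdot\|$, so $\D'$ is $2$-separated in the new norm. Put
\[ x'=p+v_1-o, \qquad \e'=t\e/8, \qquad M'=N-v_1, \]
and let $V'$ be the open $\|\cdot\|'$-ball with centre $x'$ and radius $\e'$. Observe that $5\e'<r/2<\rho$. We verify that $(\D',x',\e',\Y',M')$ is a symmetric critical configuration.

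Condition (C1) holds by Step 4, as $V'\subseteq W-o$. In (C2), the relevant set is $L'-v_1$, and we can take $w=-v_1$ because $p\in\ri F$.

For (C3), let $v'\in\inte_{\Y'}M'$ with $\|v'\|'<\e'$. Claim~\ref{claim: overhang} applies to $v=v_1+v'$ and gives a net $(h_i)$. Let $h_i'=\lambda_ih_i$, where $\lambda_i>0$ is such that $\|h_i'\|'=\e'$. Then $\lambda_i\leq t/8$, so $v'+h_i'\in M'$. Clearly $(h_i')$ satisfies (F1). To check (F2), let $b\in\D'\setminus\{0\}$ and let $u-o\in V'$ be an interior point of $b+B'$. By \eqref{eq: prism}, $u-\frac\rho2o\in V\cap\inte T_b$. Since $(h_i)$ is free on $V$, eventually $u+4h_i'-\frac\rho2o\in T_b$. As $u+4h_i'\in W$, \eqref{eq: cylinder} gives $u-o+4h_i'\in b+B'$, as required.

It remains to prove symmetry. Let $u-o\in V'$ be a contact point of $a+B'$ and $b+B'$. By \eqref{eq: prism}, each $u-so$ with $0<s<\rho$ is a contact point of $T_a$ and $T_b$, and it lies in $V$. Let $f=f_{ab}$, taken in $\X$. Then $F_1\coloneqq B_\X\cap\{f=1\}$ has a centre $o_1$. Since $f(u-so-a)=1$ for all these $s$, we have $f(o)=0$ and $f(u-a)=1$. Hence $f$ supports $B'$ at $u-o-a$, and the facets of our contact point in $\X'$ are $\pm G$, where
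\[ G\coloneqq B'\cap\{f=1\}. \]
The set $F_1$ contains $u-a$ and $u-a-2o$. So $g(F_1)=[-1,1]$, whence $g(o_1)=0$. Now let $\xi\in G$. Then $\xi-o\in F_1$, by \eqref{eq: prism}, and thus $2o_1-\xi+o\in F_1$. At this point $g$ equals $1$, so it lies in $F\cap F_1$. Therefore $2o_1-\xi\in G$, and $G$ is centrally symmetric.
\end{proof}

\begin{corollary}\label{cor: none}
No reflexive space has a symmetric critical configuration.
\end{corollary}
\begin{proof}
Suppose that $\X$ has one, with set of centres $\D$, and iterate Proposition~\ref{prop: descent}. We obtain finite-codimensional subspaces with unit balls $B_\X=B_0\supseteq B_1\supseteq\cdots$, facets $F_n=o_n+B_{n+1}$ of $B_n$, and non-zero $c_n\in\D$ with $c_n/2\in\ri F_n$.

In the original norm, the functional $f_{0c_n}$ is at most $1$ on $F_n$ and at least $1$ at $c_n/2$. So it equals $1$ on all of $F_n$, and $\|o_n\|\geq1$. On the other hand, $\pm o_n+B_{n+1}\subseteq B_n$ for all $n$, whence
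\[ \|\pm o_0\pm o_1\pm\dots\pm o_n\|\leq1 \]
for every $n$ and every choice of signs. Thus $\sum o_n$ is weakly unconditionally Cauchy and divergent. By the Bessaga--Pe\l czy\'nski theorem \cite{BP}, $\X$ contains a copy of $c_0$, contrary to reflexivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: main}]
We may assume that the tiling is $\{T_d\}_{d\in\D}$. All facets of $B_\X$ are centrally symmetric, by assumption or by Corollary~\ref{cor: ftf}. So every critical configuration in $\X$ is symmetric, and there is none by Corollary~\ref{cor: none}. By Proposition~\ref{prop: critical}, $\Gamma^\N$ is covered by a family $\mathcal K$ of at most $\Gamma$ compact sets.

A compact subset of $\Gamma^\N$ has finite coordinate projections, hence cardinality at most $\mathfrak c$. This gives $\Gamma^\omega\leq\max\{\Gamma,\mathfrak c\}$, and the reverse inequality is obvious.

Suppose that $\Gamma$ has countable cofinality, as is the case when $\Gamma=\omega$. Write $\mathcal K=\bigcup_n\mathcal K_n$ with $|\mathcal K_n|<\Gamma$. For each $n$, choose $\sigma(n)\in\Gamma$ outside the $n$-th projections of all members of $\mathcal K_n$. Then $\sigma$ belongs to no member of $\mathcal K$, a contradiction.
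\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: cardinals}]
Assume (1). By \cite[Theorem A and Section 3.1]{DRS}, the Voronoi cells of a suitable subgroup of $\ell_2(\Gamma)$ form a lattice tiling by a symmetric bounded convex body. The hyperplane that bisects two centres separates their cells and cuts both cells in the same set, namely their intersection. So the tiling is facet-to-facet, and (2) holds. Next, (2) implies (3) by Corollary~\ref{cor: ftf}, and (3) implies (1) by Theorem~\ref{mth: main}. Under the continuum hypothesis, the only other infinite cardinal is $\omega$, for which all three conditions fail.
\end{proof}

\section{Open Problems}\label{sec: problems}
A positive answer to our first question, combined with Theorem~\ref{mth: main}, would solve Problem~\ref{probl: FL} completely.

\begin{problem}
Suppose that the translates of a bounded convex body tile a reflexive space. Must the body satisfy Minkowski's conditions?
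\end{problem}

The finite-dimensional proofs rely on volume, and some assumption on the space is necessary. Indeed, consider the body
\[ \Big\{(x,t)\in c_0\oplus\R\colon 0\leq t\leq\tfrac12,\ \sup_n|x_n-t|\leq1\Big\}. \]
It tiles under translations by the vectors $(k,m/2)$, where $m\in\ZZ$ and $k$ is a finitely supported sequence of even integers. A centre of symmetry would satisfy $x_n=t=1/4$ for all $n$, so there is none.

Theorem~\ref{mth: main} leaves out the cardinals below $\mathfrak c$ of uncountable cofinality. Its proof does exclude those $\Gamma$ for which $\Gamma^\N$ is not a union of $\Gamma$ compact sets. In view of the result for $\ell_1(\kappa)$ in \cite{DRSS}, we expect that the remaining ones are impossible as well.

\begin{problem}
Does Theorem~\ref{mth: cardinals} hold for all infinite cardinals without the continuum hypothesis?
\end{problem}

\end{document}
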